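# Hilbert Eigenform Product Identities with a Weight-One Eisenstein Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over all totally real fields other than $\mathbb Q$, we determine when a full-level Eisenstein eigenform of weight one times a full-level cuspidal eigenform is a Hecke eigenform. The cuspidal weight may be any positive parallel weight, or any weight whose components are at least two and of equal parity. There are five identities, over $\mathbb Q(\sqrt3)$, $\mathbb Q(\sqrt6)$ and $\mathbb Q(\sqrt{11})$, and four of them are new. This settles the case left open by Chen, Gan, Qin and Zhou and completes the classification of full-level eigenform product identities in parallel weight.

## 1. Introduction and statements of the main theorems

Which cuspidal eigenforms remain eigenforms after multiplication by an Eisenstein series? Over $\mathbb Q$, products of eigenforms were classified by Duke [5] and Ghate [7] at level one, and studied by Johnson [10] at higher level.

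For Hilbert modular forms, Joshi–Zhang [11] found two identities over $\mathbb Q(\sqrt5)$ and proved finiteness over real quadratic fields for weights at least two. Hao–Qin–Zhou [8] and Li [13] settled the quadratic fields of narrow class number one. Chen–Gan–Qin–Zhou [2] then treated all totally real fields and all positive parallel weights, except for products of a weight-one Eisenstein series and a cusp form. In that case they found one identity, over $\mathbb Q(\sqrt3)$, and left the classification open.

We resolve this case and also allow nonparallel weights. Call a weight $\ell=(\ell_\sigma)$ *admissible* if all $\ell_\sigma$ equal one, or if all are at least two and have the same parity.

**Theorem 1.** *Let $F$ be a totally real field of degree $n\ge2$. Let $E_1$ be a normalized full-level Eisenstein eigenform of weight one, and $h_\ell$ a normalized full-level cuspidal eigenform of admissible weight $\ell$. Up to the order of the real places, $E_1\cdot h_\ell$ is a Hecke eigenform in exactly the following cases.*

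| $F$ | Identity | Number of forms $h_\ell$ |
|---|---|---|
| $\mathbb Q(\sqrt3)$ | $h_{(5,5)}=12E_1\cdot h_{(4,4)}$ | 2 |
| $\mathbb Q(\sqrt3)$ | $h_{(3,11)}=12E_1\cdot h_{(2,10)}$ | 2 |
| $\mathbb Q(\sqrt3)$ | $h_{(4,10)}=12E_1\cdot h_{(3,9)}$ | 2 |
| $\mathbb Q(\sqrt6)$ | $h_{(3,3)}=6E_1\cdot h_{(2,2)}$ | 1 |
| $\mathbb Q(\sqrt{11})$ | $h_{(3,3)}=4E_1\cdot h_{(2,2)}$ | 2 |

*In each row, $E_1$ and the form on the left are unique, and $h_\ell$ is any normalized cuspidal eigenform of its weight.*

The first identity is [2, Theorem 3]. Together with [2, Theorems 1 and 2 and §3], Theorem 1 gives the complete list in parallel weight.

**Corollary 2.** *Over totally real fields $F\neq\mathbb Q$, the product of two full-level eigenforms of positive parallel integral weights is an eigenform only in the following cases:*

- $E_4=60E_2^2$ *and* $h_8=120E_2h_6$ *over* $\mathbb Q(\sqrt5)$;
- $h_5=12E_1h_4$ *over* $\mathbb Q(\sqrt3)$;
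- $h_3=6E_1h_2$ *over* $\mathbb Q(\sqrt6)$;
- $h_3=4E_1h_2$ *over* $\mathbb Q(\sqrt{11})$.

Two tools of [2] are unavailable in weight one. The constant term involves $L(0,\chi)+L(0,\bar\chi)$, which no Euler product bounds from below, and the relevant Rankin–Selberg value is central and may vanish. We retain from [11] and [2] the integrality of the reciprocal constant term and the use of indecomposable exponents. In place of discriminant bounds, we use congruences to show that the reciprocal constant term divides $60$ in every degree. The remaining calculations can be checked by hand.

Sections 2 and 3 establish the coefficient identities and congruences. Section 4 determines the possible factorizations of $(2)$. Section 5 excludes degree greater than two, and Section 6 treats real quadratic fields. Section 7 proves the five identities.

## 2. Preliminaries

### 2.1. Hilbert modular forms and Hecke coefficients

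We use the adelic conventions of [2, §2]. A weight-one Eisenstein eigenform is a series $E_1(\phi,\psi)$ for which the narrow class character $\chi=\phi^{-1}\psi$ is totally odd. Its existence forces $n$ to be even and all units to have norm one. Twisting by $\phi^{-1}$, we may take $E=E_1(1,\chi)$.

The coefficients of $E$ are $e(\mathfrak a)=\sum_{\mathfrak b\mid\mathfrak a}\chi(\mathfrak b)$. On the component carrying the narrow class of $\mathfrak a$, its constant term is $2^{-n}(L(0,\chi)+\chi(\mathfrak a)L(0,\bar\chi))$ [3, Proposition 2.1]. Let $K/F$ be the cyclic extension cut out by $\chi$, and let $d$ be its degree. It is unramified at all finite primes.

Let $h$ have weight $\ell$ and central character $\eta$, so that $\eta((x))=\operatorname{sgn}N(x)^{\ell_\sigma}$. Put
$$m=\frac1n\sum_\sigma(\ell_\sigma-1),\qquad \langle x\rangle=\prod_\sigma\sigma(x)^{(\ell_\sigma-1-m)/2}\quad(x\gg0).$$
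Then $nm$ is an even integer, and $m=0$ or $m\ge1$. The weight is parallel if $m\le1$. We have $\langle x\rangle=1$ if $x$ is rational or $\ell$ is parallel.

On the component with exponent lattice $\mathfrak t$, write the Fourier coefficient of $h$ at $\mu$ as $N(\mathfrak t)^{(m+1)/2}\langle\mu\rangle a(\mu\mathfrak t^{-1})$, with $a(1)=1$. For a prime $\mathfrak p$ of norm $q$, put
$$u_{\mathfrak p}=\chi(\mathfrak p),\qquad s_{\mathfrak p}=\eta(\mathfrak p)q^m,\qquad t_{\mathfrak p}=a(\mathfrak p)^2/s_{\mathfrak p}.$$
We omit subscripts when the prime is clear. We use the following known facts.

* **Hecke relations** [15]. The function $a$ is multiplicative and algebraic-valued, and $\sum_j a(\mathfrak p^j)T^j=1/P(T)$, where $P(T)=1-a(\mathfrak p)T+sT^2$. It is real on narrowly principal ideals.
* **Ramanujan bound** ([1, Theorem 1]; see also [2, Lemma 2.2]). All conjugates of $t_{\mathfrak p}$ lie in $[0,4]$. Hence all conjugates of $a(\mathfrak a)$ are bounded by $\tau(\mathfrak a)N\mathfrak a^{m/2}$, where $\tau$ counts divisors. For $m=0$, the polynomials $P$ are the Euler factors of an Artin representation unramified at all finite primes.
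* **Integrality** ([9, Theorem 4.11] for $m\geq1$). For every nonarchimedean valuation $v$ of $\overline{\mathbb Q}$,
$$v(a(\mathfrak a))+\tfrac12\sum_\sigma(\ell_\sigma-1-m)\,v(\sigma\mathfrak a)\ge0.$$

### 2.2. Product coefficient identities

**Until Section 7 we assume that $Eh$ is an eigenform.** Its unit-ideal coefficient is then nonzero, so we may define
$$\alpha=\frac{2^n}{L(0,\chi)+L(0,\bar\chi)},\qquad\theta=2^{-n}\alpha L(0,\bar\chi),\qquad\kappa=\theta\bar\theta,\qquad\gamma(u)=\bar\theta+\theta u.$$
Here $\alpha$ is totally real and $\theta+\bar\theta=1$. Let $b(\mathfrak a)$ be the coefficients of the normalized eigenform $G=\alpha Eh$. Its Euler polynomials are $P_G(T)=1-b(\mathfrak p)T+uqsT^2$.

Put $\mathcal D(\mathfrak a)=\{x\in\mathfrak a^{-1}:0\ll x\ll1\}$. Multiplying Fourier expansions gives
$$b(\mathfrak a)=\gamma(\chi(\mathfrak a))a(\mathfrak a)+\alpha\Sigma(\mathfrak a),\qquad \Sigma(\mathfrak a)=\sum_{x\in\mathcal D(\mathfrak a)}e(x\mathfrak a)\,a((1-x)\mathfrak a)\langle1-x\rangle. \tag{2.1}$$
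By the integrality statement, $a(\mathfrak a)$, $b(\mathfrak a)$ and $\Sigma(\mathfrak a)$ are $v$-integral whenever $v(\sigma\mathfrak a)$ is independent of $\sigma$.

We call $\mathfrak a$ *indecomposable* if $\mathcal D(\mathfrak a)$ is empty. Divisors of such an ideal are indecomposable. Write $\omega=(1+\sqrt5)/2$, and let $\delta_j$ be $1$ if $\sqrt j\in F$ and $0$ otherwise. Part (a) below is a variant of Schinzel's inequality [14].

**Lemma 2.1.**

(a) *If $x\in\mathcal D(\mathfrak a)$ and $x\ne\frac12$, then $N\mathfrak a\ge5^{n/2}$. Equality forces $\mathfrak a=(\sqrt5)$ and $x=(5\pm\sqrt5)/10$.*

(b) *$4\mathcal D(4)$ consists of the numbers $2+\zeta+\zeta^{-1}\in F$ with $\zeta\ne\pm1$ a root of unity. Also $3\mathcal D(3)=\{1,2,\omega^{\pm2}\}\cap F$, so proper divisors of $(3)$ are indecomposable.*

(c) *$\mathcal D(2\mathfrak a)=\{\frac12\}$ if $\mathfrak a^2$ is indecomposable, or if $\mathfrak a^2=(3)$ and $\delta_3=\delta_6=0$.*

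(d) *If $\mathfrak a^2=(6)$, then $\mathcal D(\mathfrak a)=\{(3\pm\sqrt3)/6\}\cap F$.*

(e) *If $F$ is quadratic of discriminant $D\ge j^2$, then $\mathcal D(j)\subset\mathbb Q$.*

*Proof.* Both $x(1-x)$ and $(2x-1)^2$ lie in $\mathfrak a^{-2}$. Superadditivity of the geometric mean, applied to $1=4x(1-x)+(2x-1)^2$, gives $1\ge5N\mathfrak a^{-2/n}$. In the case of equality, $x(1-x)$ is rational, equals $1/5$ and generates $\mathfrak a^{-2}$. This proves (a).

Part (b) is Kronecker's theorem. For (c), any other $x\in\mathcal D(2\mathfrak a)$ has $(2x-1)^2\in\mathcal D(\mathfrak a^2)$. In (d), the integer $6x(1-x)$ has all conjugates in $(0,3/2]$, so it equals one. In (e), the conjugates of an irrational element of $j^{-1}\mathcal O_F$ differ by at least $\sqrt D/j$. ∎

Write $a_j,b_j,e_j$ for the coefficients at the ideal $(j)$. Then
$$b_2=a_2+\alpha,\qquad b_3=a_3+\alpha Y,\qquad b_4=a_4+\alpha(e_2a_2+X), \tag{2.2}$$
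where
$$Y=a_2+e_2+\delta_5(\langle\omega^2\rangle+\langle\omega^{-2}\rangle),\qquad X=\sum_{z\in4\mathcal D(4),\ z\ne2}e(z)a(4-z)\langle4-z\rangle.$$
The terms $z=1,3$ contribute $a_3+e_3$ to $X$. The numbers $\alpha$, $X$ and $Y$ are algebraic integers.

## 3. Integrality and local coefficient identities

Put $a^*(\mathfrak a)=(1-\chi(\mathfrak a))a(\mathfrak a)$. We have $\gamma(uu')-\gamma(u)\gamma(u')=\kappa(1-u)(1-u')$. Together with (2.1) and the Hecke relations, this gives
$$\kappa a^*(\mathfrak a)a^*(\mathfrak b)=-\alpha\Sigma(\mathfrak{ab})\quad\text{for coprime indecomposable }\mathfrak a,\mathfrak b, \tag{3.1}$$
$$\kappa a^*(\mathfrak p)^2=s(\gamma(u^2)-uq)\quad\text{if }\mathfrak p^2\text{ is indecomposable}. \tag{3.2}$$
If $\mathfrak p$ is indecomposable, then
$$b(\mathfrak p^2)-a(\mathfrak p^2)=\begin{cases}-(q-1)s,&u=1,\\(q+1)s-4\kappa a(\mathfrak p)^2,&u=-1.\end{cases} \tag{3.3}$$
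If $\mathfrak p\nmid2$ and $\mathcal D(2\mathfrak p)=\{\frac12\}$, then $b(2\mathfrak p)=b_2b(\mathfrak p)$ gives
$$(\gamma(u)-1-u)\,a(\mathfrak p)=0. \tag{3.4}$$

### 3.1. The reciprocal constant term

**Lemma 3.1.**

(a) *There is a positive integer $M$ with $\alpha\mid M$ and $\zeta_M\in K$. In particular, if $p^j\mid M$, then $\varphi(p^j)$ divides every ramification index of $F$ above $p$.*

(b) *For each value $u$ of $\chi$, the number $\gamma(u^2)$ is an algebraic integer prime to $\alpha$, and $\alpha\mid\kappa(1-u^2)^2$.*

(c) *If $\alpha$ is prime to neither $2$ nor $3$, then $d=2$.*

(d) *If $m=0$, then $\alpha$ is a unit.*

*Proof.* Fix $v$, and consider primes whose norms are $v$-units. For products of such primes, $\gamma(\chi(\mathfrak a))a(\mathfrak a)$ is $v$-integral and congruent to $b(\mathfrak a)$ modulo $\alpha$. Hence, at $v$, equation (3.2) holds modulo $\alpha$, and $\kappa a^*(\mathfrak p)a^*(\mathfrak p')\equiv0$ for $\mathfrak p\neq\mathfrak p'$. The second congruence shows that at most one such prime has $v(\kappa a^*(\mathfrak p)^2)<v(\alpha)$. Therefore $\gamma(u^2)$ is integral, and
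$$\gamma(u_{\mathfrak p}^2)\equiv u_{\mathfrak p}N\mathfrak p\pmod\alpha \tag{3.5}$$
for all primes outside a finite set.

Let $M$ be the greatest common divisor of the numbers $N\mathfrak p-1$, over the primes outside this set with $u_{\mathfrak p}=1$. Then $\alpha\mid M$. Almost every prime split in $K$ splits in $F(\zeta_M)$, which proves (a).

If $u_{\mathfrak p'}=u_{\mathfrak p}^2$ and both primes are prime to $M$, then $N\mathfrak p'\equiv N\mathfrak p^2\pmod M$. So (3.5) gives $\gamma(u^4)\equiv\gamma(u^2)^2$, and (b) follows.

Next, $(\gamma(u^2)-1)(\gamma(u^2)-u^2)=-\kappa(1-u^2)^2$, so $\alpha\mid(uq-1)(q-u)$ for almost all primes. Under the hypothesis of (c), $u^2$ is therefore congruent to one at a prime above $2$ and at a prime above $3$. Thus $u^2=1$.

Finally let $m=0$, and let $\mathfrak p$ be any prime. By Chebotarev's theorem there is a prime $\mathfrak p'$, of norm prime to $\alpha$, with the same values of $a,\eta,\chi$. Then $b(\mathfrak p^j)\equiv b(\mathfrak p'^j)\pmod\alpha$ for $j=1,2$, so $N\mathfrak p\equiv N\mathfrak p'$. Thus every $N\mathfrak p$ is prime to $\alpha$. ∎

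**Lemma 3.2.** *If $\theta=\frac12$, then $\alpha\in\mathbb Z$, and either $d=2$, or $d=4$ and $\alpha=\pm1$. If $d=2$, or if $F$ is a quadratic extension of $\mathbb Q$ or $\mathbb Q(\sqrt5)$, then $\theta=\frac12$ and $\alpha>0$.*

*Proof.* Integrality of $(1+u^2)/2$ forces $u^2=\pm1$, so $\alpha\in\mathbb Z[i]\cap\mathbb R$. If $u^2=-1$, then $0$ is prime to $\alpha$.

For $d=2$, the class number formula gives $L(0,\chi)>0$. In the other cases the base field has narrow class number one, so conjugation inverts $\chi$ and the induced representation is orthogonal. Hence $L(s,\chi)=L(s,\bar\chi)$, and the root number is one [6]. Thus $L(0,\chi)$ has the sign of $L(1,\chi)$, which is positive. ∎

### 3.2. Indecomposable squares

**Lemma 3.3.** *If $\mathfrak a\ne(1)$ and $\mathfrak a^2$ is indecomposable, then $\mathfrak a$ is prime and $\chi(\mathfrak a)\ne1$.*

*Proof.* If $\mathfrak p^2$ is indecomposable, then $a^*(\mathfrak p)$ and $a^*(\mathfrak p^2)$ do not both vanish, since otherwise $P_G=P$. In particular $u\ne1$. By (3.1), $\mathfrak a$ has only one prime divisor.

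Put $Q(T)=\theta P(T)+\bar\theta P(uT)$. If $\mathfrak p^4$ were indecomposable, (2.1) would give $P(T)P(uT)\equiv P_G(T)Q(T)\pmod{T^5}$. Both sides have degree at most four, so they would be equal. But the roots of $P$ and $P_G$ have different absolute values. ∎

**Lemma 3.4.** *Let $\mathfrak p$ lie above an odd prime $p$, with $\mathfrak p^2$ indecomposable. Suppose that $\theta=\frac12$ or that $\alpha$ is not prime to $p$. Then*
$$q=3,\qquad\theta=\frac u{u-1},\qquad t=2-u-\bar u\ne0,\qquad\alpha\mid(1+u)^2.$$

*Proof.* If $a(\mathfrak p)=0$, then (3.2) gives $\gamma(u^2)=uq$. This is too large when $\theta=\frac12$, and contradicts Lemma 3.1(b) in the other case. So (3.4) gives $\theta=u/(u-1)$. Now (3.2) gives $t=q-1-u-\bar u$, and Lemma 3.1(b) gives $\alpha\mid(1+u)^2$.

The Ramanujan bound forces $q\le5$. If $q=5$, all conjugates of $u\ne1$ have nonnegative real part, so $u$ has order $4$ or $6$. Then $\theta\ne\frac12$ and $\alpha\mid6$, contrary to the hypothesis. ∎

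**Proposition 3.5.** *The number $\alpha$ is prime to every $p\ge7$. If it is not prime to $5$, then $\sqrt5\in F$ and $(\sqrt5)$ is the square of a prime. If it is not prime to $3$, then either $(3)$ is the square of a prime, or*
$$n=4,\quad(3)=\mathfrak q^4,\quad u_{\mathfrak q}=-1,\quad t_{\mathfrak q}=4,\quad\theta=\tfrac12.$$
*Consequently $\alpha\mid15\cdot2^j$, where $2^j\,\Vert\,M$.*

*Proof.* If $\alpha$ is not prime to $p$, then $p-1$ divides the ramification indices above $p$. For $p\ge5$ and $\mathfrak p\mid p$, Lemma 3.4 shows that $\mathfrak p^2$ is decomposable. Its norm is at most $p^{2n/(p-1)}\le5^{n/2}$, so Lemma 2.1(a) gives the first two assertions.

Let $p=3$, and suppose that $(3)$ is not the square of a prime. Lemma 3.4 applies to every $\mathfrak q\mid3$, and (3.1) shows that there is only one such prime. So $(3)=\mathfrak q^n$, and $n=4$ by Lemma 3.3. Then $u^4=1$, and $\alpha\mid(1+u)^2$ forces $u=-1$. The last assertion follows from these ramification indices and Lemma 3.1(a). ∎

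### 3.3. Quadratic characters

Suppose $d=2$. Then $E$ vanishes on the components where $\chi=-1$, so $G\otimes\chi=G$. By [12, Proposition 6.5], $G$ is induced from a Hecke character $\Psi$ of the CM field $K$, which is unramified because $G$ has full level. Thus, for some CM type $\Phi$,
$$\Psi((\xi))=\prod_{\sigma\in\Phi}\sigma(\xi)^{\ell_\sigma}|\sigma(\xi)|^{m+1-\ell_\sigma}. \tag{3.6}$$
If $\mathfrak p\mathcal O_K=\mathfrak P\bar{\mathfrak P}$, then $\Psi(\mathfrak P)$ and $\Psi(\bar{\mathfrak P})$ have sum $b(\mathfrak p)$ and product $qs$.

**Lemma 3.6.** *Let $d=2$ and $m\ge1$, and let $p$ be a rational prime inert in $F$.*

(a) *For $v\mid p$, we have $v(b_p)\ne v(p)$.*

(b) *Suppose that $p$ splits in an imaginary quadratic field $k\subset K$, and that $\varpi$ generates the square of a prime of $k$ above $p$. Then*
$$b_p=\pm p^j\operatorname{Tr}_{k/\mathbb Q}\big(\varpi^{n(m+1)/2-j}\big),$$
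*where $j\le n(m+1)/2$ is a sum of some of the $\ell_\sigma$. We have $j=0$ exactly when $\Phi$ is induced from $k$.*

*Proof.* Since $\chi((p))=1$, we have $p\mathcal O_K=\mathfrak P\bar{\mathfrak P}$. Some power of $\mathfrak P$ has a generator $\xi$ with $\xi\bar\xi\in\mathbb Q$. By (3.6), $v(\Psi(\mathfrak P))/v(p)$ and $v(\Psi(\bar{\mathfrak P}))/v(p)$ are complementary subsums of the $\ell_\sigma$. So either exactly one is zero or both are at least two. This proves (a). For (b), take $\xi=\varpi$ and extract a square root. ∎

## 4. The primes above two

**Proposition 4.1.** *We have $\alpha\mid60$, and one of the following holds.*

(I) *The ideal $(2)$ is prime, $\alpha\mid30$, and $X=\alpha-2^{nm}(2^n-1)/\alpha$.*

(R+) *$n=2$, $(2)=\mathfrak p^2$, $u=1$, $\alpha=-s$ and $X=0$.*

(R−) *$n\le4$, $(2)=\mathfrak p^2$, $u=-1$, $\theta=\frac12$, and*
$$a(\mathfrak p)^2=(q+1)s-\alpha,\qquad a_2=qs-\alpha,\qquad X=(q-1)s+(q+1)s^2/\alpha.$$

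*In the last two cases $q=2^{n/2}$ and $s=s_{\mathfrak p}=\pm q^m$.*

*Proof.* A number $2+\zeta+\zeta^{-1}$ in $4\mathcal D(4)$ is prime to $2$ unless $\zeta$ has order $2^i$, with $i\geq2$. In that case its valuation is $2^{2-i}v(2)$.

*Several prime divisors.* Suppose that $(2)$ has at least two prime divisors. Every $x\in\mathcal D(4)$ has a pole at each of them. Removing one prime-power factor from $(2)$ therefore leaves an ideal with indecomposable square. By Lemma 3.3, $(2)=\mathfrak{pp}'$.

Since $\mathcal D(2\mathfrak p)=\{\frac12\}$, equation (3.1) gives
$$\kappa a^*(\mathfrak p)a^*(\mathfrak p')=-\alpha,\qquad\kappa a^*(\mathfrak p^2)a^*(\mathfrak p')=-\alpha(1+u)a(\mathfrak p).$$
Dividing gives $(1-u^2)s=0$, so $u=-1$. By (3.2), $\alpha^2=2^{nm}(N\mathfrak p+1)(N\mathfrak p'+1)$. Lemma 3.1 gives $m\ge1$ and $4\nmid M$. Hence $n=2$, $m=1$, $\alpha=6$ and $a_2=-6$. Now $b_3-a_3=-36$. But $3$ ramifies, and (3.3) gives $|b_3-a_3|\le12$.

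Thus $(2)=\mathfrak p^r$, and $r\le4$ by Lemma 3.3.

*The cases $r=3,4$.* We have $\sum_je(\mathfrak p^j)a(\mathfrak p^j)T^j=(1-usT^2)/(P(T)P(uT))$. With $Q$ as in Lemma 3.3, equation (2.1) gives
$$P(T)P(uT)\equiv P_G(T)\big(Q(T)+\alpha T^r(1-usT^2)+\alpha cT^{r+2}\big)\pmod{T^{r+3}},$$
where $c=\delta_2(\langle2+\sqrt2\rangle+\langle2-\sqrt2\rangle)$. The coefficient of $T^{r+2}$ gives $c=-us(q-1)\ne0$. So $\sqrt2\in F$, $r=4$ and $u^2=1$.

The coefficient of $T^5$ gives $b(\mathfrak p)=0$. Then $a(\mathfrak p^2)=b(\mathfrak p^2)$ gives $t=1-uq$, so $u=-1$, $q=2$ and $n=4$. It follows that $a_2=4^m$, $b_2=4^{m+1}$ and $\alpha=3\cdot4^m$. By Lemma 3.1, $m\ge1$, $d=2$ and $\zeta_{12}\in K$. Thus $F=\mathbb Q(\sqrt2,\sqrt3)$. Both $\chi$ and $\eta$ are trivial on the prime $(\sqrt3)$, so (3.3) gives $b_3<a_3$. This contradicts $\alpha Y=\alpha(4^m+1)>0$.

Hence $r\le2$. Lemma 3.1(a) and Proposition 3.5 give $\alpha\mid30r$. For $r=1$, (2.2) and the Hecke relation at $(4)$ give (I).

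*The case $r=2$, $u=1$.* By (3.3), $\alpha=-(q-1)s$. If $n=2$, (2.2) gives $X=0$. If $n>2$, then $\alpha$ is a nonunit dividing $60$, so $q=4$, $m=1$ and $\alpha=\pm12$. Then $d=2$, $\alpha=12$ and $s=-4$. But $\zeta_{12}\in K$, so $\mathfrak p=(1+\sqrt3)$ is principal. As $\eta$ is totally even, $s>0$, a contradiction.

*The case $r=2$, $u=-1$.* Here $\sqrt2\notin F$, so $\Sigma(\mathfrak p^3)=0$. Equations (3.3) and (2.1) at $\mathfrak p^3$ give
$$4\kappa a(\mathfrak p)^2=(q+1)s-\alpha,\qquad(1-2\theta)a(\mathfrak p)\big(\alpha+(q+1)s\big)=0.$$
If $\theta\ne\frac12$, then $n>2$ and $\alpha=\pm(q+1)s$. This forces $n=4$ and $\alpha=\pm20$. Then $\sqrt5\in F$, contrary to Lemma 3.2. So $\theta=\frac12$, and the formulas in (R−) follow from (2.2).

They imply $\alpha\mid(q+1)s^2$ and $\alpha/s\ge q-3$. If $q\ge8$, then $m\ge1$, which leaves only $q=8$ and $|\alpha|=60$. This does not divide $9s^2$. ∎

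## 5. Fields of degree greater than two

If $\alpha$ divides a positive integer $B$, some conjugate has $|\alpha|\le B$. In case (I), at this conjugate,
$$|X|\ge2^{nm}(2^n-1)/B-B. \tag{5.1}$$

### 5.1. Degree at least six

**Proposition 5.1.** *We have $n\le4$.*

*Proof.* Suppose $n\ge6$, so that (I) holds. Since $2$ is unramified, each term of $X$ comes from a root of unity $\zeta$ such that $\zeta$ or $-\zeta$ has odd order $r$.

We first show that $r\mid105$. Suppose that a prime power $p^j\ge9$ divides $r$. The ideal $\mathfrak r=(2-\zeta_{p^j}-\zeta_{p^j}^{-1})$ is narrowly principal, so Lemma 3.3 requires some $x\in\mathcal D(\mathfrak r^2)$. Lemma 2.1(b) excludes $p^j=9$, and Lemma 2.1(a) excludes $p^j\ge17$. For $p^j=11,13$, the integer $px(1-x)$ lies in $\mathfrak r$ and has all conjugates in $(0,13/4]$. By Kronecker's theorem it is $2-\xi-\xi^{-1}$ with $\xi$ of $p$-power order. Such a number has a conjugate greater than $13/4$, a contradiction.

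Let $\tau_3,\tau_5,\tau_7$ count the divisors of $(3)$, $(\sqrt5)$ and $(2-\zeta_7-\zeta_7^{-1})$, with value zero when the generator is not in $F$. Let $c$ count the terms with $r\in\{15,21,35,105\}$, for which $z$ and $4-z$ are units.

If $m=0$, all conjugates of $X$ are bounded by $X_0=2\tau_3+4\tau_5+6\tau_7+c$. If $m\ge1$, then $\prod_\sigma\sigma(4-z)^{(\ell_\sigma-2)/2}\le2^{n(m-1)}$, in any ordering of the weights. So all conjugates are bounded by $2^{n(m-1)}X_1$, where
$$X_1=\tau_3(3^{n/2}+1)+2\tau_5(5^{n/4}+1)+3\tau_7(7^{n/6}+1)+c.$$

By Lemmas 2.1(a) and 3.3, a product of two odd primes, equal or not, has norm at least $5^{n/4}$. Equality requires its square to be $(\sqrt5)$. Counting with multiplicity, we obtain the following.

- The ideal $(3)$ has at most five prime factors, at most four if $n=8$, and at most three if $n=6$.
- The ideal $(\sqrt5)$ has at most three prime factors or is the square of a product of two primes.
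- The ideal $(2-\zeta_7-\zeta_7^{-1})$ has at most three prime factors.

Also $\sqrt5\notin F$ when $n=6$, since $\omega$ would have norm $-1$. This gives the upper bounds below.

| $n$ | $\tau_3,\tau_5,\tau_7,c$ | $X_0$ | $X_1$ | $B$ | $2^n(2^n-1)/B-B$ |
|---|---|---|---|---|---|
| $6$ | $8,0,4,12$ | $52$ | $332$ | $6$ | $666$ |
| $8$ | $16,9,0,8$ | $76$ | $1788$ | $30$ | $2146$ |
| $\ge10$ | $32,9,8,92$ | $240$ | $74\cdot3^{n/2}+166$ | $30$ | $>4^n/31$ |

In each row $X_0<2^n-2$, and $X_1$ is smaller than the last entry. This contradicts (5.1), in which we take $B=1$ when $m=0$. ∎

### 5.2. Quartic fields

For quartic $F\ni\sqrt5$, put $A=a((\sqrt5))$ and $\Lambda=\Sigma((\sqrt5))$. Then $\Lambda=\omega^j+\omega^{-j}$, where $2j$ is the absolute difference between the sums of the weights above the two places of $\mathbb Q(\sqrt5)$. For $m\ge1$ we have $j\le2m-2$ and $j\equiv2m\pmod2$. The values of $\Lambda$ for $j=0,\dots,4$ are $2,\sqrt5,3,2\sqrt5,7$, and each increase of $j$ multiplies $\Lambda$ by less than $\omega$.

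**Lemma 5.2.** *Let $n=4$ and $\sqrt5\in F$. Either $(\sqrt5)$ is prime, or $(\sqrt5)=\mathfrak r^2$ with*
$$u_{\mathfrak r}=-1,\qquad s_{\mathfrak r}=5^m,\qquad a(\mathfrak r)^2=6\cdot5^m-\alpha\Lambda,\qquad 2\le\alpha\Lambda/5^m\le6,\qquad\alpha\ne20.$$

*Proof.* By Lemma 3.2, $\theta=\frac12$ and $\alpha$ is a positive integer. If $\alpha>1$, the octic field $K$ contains $\zeta_\alpha$, so $\alpha\le30$. Lemma 3.4 shows that $(\sqrt5)$ does not split.

Let $(\sqrt5)=\mathfrak r^2$. If $\alpha=20$, then $K=\mathbb Q(\zeta_{20})$, and $\mathfrak r$ is generated by $\zeta_{20}+\zeta_{20}^{-1}$, of norm $+5$. In that case $\chi(\mathfrak r)=\eta(\mathfrak r)=1$.

Suppose $u_{\mathfrak r}=1$. Then (3.3) gives $\alpha\Lambda=-4s_{\mathfrak r}$. Hence $\eta(\mathfrak r)=-1$, and $(m,\alpha)$ is $(1,10)$ or $(\frac32,20)$. The second pair was just excluded. For the first, $\mathfrak r\mathcal O_K=(\zeta_5-\zeta_5^{-1})$, and (3.6) gives $5s_{\mathfrak r}=N_{F/\mathbb Q}((\zeta_5-\zeta_5^{-1})^2)>0$, again a contradiction.

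So $u_{\mathfrak r}=-1$ and $\alpha\ne20$. The remaining assertions follow from (3.3) and $0\le t_{\mathfrak r}\le4$. ∎

**Proposition 5.3.** *Case (I) does not occur for $n=4$.*

*Proof.* Here $X=\alpha-15\cdot16^m/\alpha$.

*Suppose $\sqrt5\notin F$.* Then $X=a_3+e_3$ and $\alpha\mid6$. By (3.1) and Lemma 3.3, at most one prime of norm three has nonzero coefficient. So if $\tau((3))>6$, either $a_3=0$, or $(3)=\mathfrak q^2\mathfrak q'^2$ and $|a_3|\le3\cdot9^m$. In all cases $|a_3|\le6\cdot9^m$ and $|e_3|\le16$.

Let $m=0$. The same observations give $|X|\le12$ unless $3$ splits completely. By (5.1), it does split completely, and $X=\prod_{\mathfrak q\mid3}(1+u_{\mathfrak q})$. If $\alpha\ne\pm1$, some conjugate of the totally real integer $1/\alpha$ has absolute value at least $\sqrt2$, giving $|X|>16$. If $\alpha=\pm1$, all conjugates of $X$ have absolute value $14$. But $u_{\mathfrak q}\ne1$, so some conjugate has absolute value at most $8\sqrt3<14$.

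Let $m\ge1$. If $\alpha\mid2$, then (5.1) fails with $B=2$. If $(3)=\mathfrak q^2$, then $|X|\le3\cdot9^m+3$, and (5.1) fails with $B=6$. Otherwise Proposition 3.5 and Lemma 3.2 give $\alpha\in\{3,6\}$ and $X=1\pm5\cdot9^m$. For $\alpha=3$ this fails modulo $5$. For $\alpha=6$ it says $9^m=16^m/2-1$, which has no solution with $m\in\frac12\mathbb Z$, $m\ge1$.

*Suppose $\sqrt5\in F$.* Then
$$X=Z+\Lambda A+(\Lambda^2-2)e((\sqrt5)),\qquad Z=a_3+e_3+C,$$
where $C\ge0$ is the contribution of roots of unity of orders $15$ and $30$. Since $3$ is inert in $\mathbb Q(\sqrt5)$, we have $e_3\ge0$ and $Z\ge-4\cdot9^m$.

First let $(\sqrt5)$ be prime. Then $\alpha\mid6$ and $X\ge Z-2\cdot5^m\Lambda+4$. If $3\mid\alpha$, then $(3)=\mathfrak q^2$ and $Z\ge1-3\cdot9^m$. For $m\ge\frac32$ we have $2\cdot5^m\Lambda\le50\cdot14^{m-3/2}$. These inequalities leave only $m=1$ and $\alpha=6$, with $a_3+e_3\le-18$. If $u_{\mathfrak q}=1$, then (3.4) gives $|a_3|=9$, which is impossible. If $u_{\mathfrak q}=-1$, then $s_{\mathfrak q}=-9$ and $b_3=-81$. Thus $6(a_2+4)=b_3-a_3\le-54$, contrary to $|a_2|\le8$.

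Now let $(\sqrt5)=\mathfrak r^2$, so that $A=5^{m+1}-\alpha\Lambda$. If $15\mid\alpha$, then $K=\mathbb Q(\zeta_{15})$. For this field $L(0,\chi)=\frac13\cdot2\cdot\frac25$, so $\alpha=30$. Lemma 5.2 leaves the following cases.

| $m$ | $0$ | $1$ | $3/2$ | $2$ | $5/2$ |
|---|---|---|---|---|---|
| $\Lambda$ | $2$ | $2$ | $\sqrt5$ | $2,\ 3$ | $2\sqrt5$ |
| $\alpha$ | $1$ | $5,\ 6,\ 10$ | $10,\ 30$ | $30$ | $30$ |
| $Z$ | $-22$ | $-75,-62,-26$ | $-164,\ 20$ | $-230,-210$ | $-1150$ |

The bound $Z\ge-4\cdot9^m$ leaves $(m,\alpha)=(1,10)$, $(\frac32,30)$ and $(2,30)$.

For $(1,10)$ we have $K=F(\zeta_5)\ne\mathbb Q(\zeta_{15})$, so $C=0$ and $a_3+e_3=-26$. The Ramanujan bound excludes $(3)$ prime, and $(3)=\mathfrak q^2$ with $u_{\mathfrak q}=1$. If $u_{\mathfrak q}=-1$, then $(a_3,b_3)$ is $(-27,\pm81)$ or $(-26,0)$, contrary to $b_3\equiv a_3\pmod{10}$. So $(3)=\mathfrak{qq}'$ with $u_{\mathfrak q}=1$. Then $Y=0$ and $b_2=6$, contrary to Lemma 3.6(a).

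For $\alpha=30$, the field $F=\mathbb Q(\zeta_{15})^+$ has class number one, so $\eta\in\{1,\chi\}$. Since $s_{\mathfrak r}>0$, we get $\eta=1$. Also $(3)=\mathfrak q^2$ with $u_{\mathfrak q}=-1$. Thus $a_3\ge-9^m$, which excludes $m=2$. For $m=\frac32$ the weight is $(4,2,2,2)$, and $\langle z\rangle+\langle4-z\rangle=4$ for the eight units involved in $C$. So $C=16$, $a_3=3$ and $b_3=243$. As $Y=a_2+5$, we get $b_2=33$. But Lemma 3.6(b), with $\varpi=(1+\sqrt{-15})/2$, allows only the odd values $\pm\operatorname{Tr}\varpi^5=\pm61$. ∎

**Proposition 5.4.** *Case (R−) does not occur for $n=4$.*

*Proof.* Here $\alpha\mid20$, $1\le\alpha/s\le5$ and $a(\mathfrak p)^2=5s-\alpha$.

If $(\sqrt5)=\mathfrak r^2$, then Lemma 5.2 gives $\alpha\le10$, and hence $a^*(\mathfrak p)a^*(\mathfrak r)\ne0$. This contradicts (3.1), since $\mathfrak{pr}$ has norm $20$ and is indecomposable. So $(\sqrt5)$ is prime if $\delta_5=1$, and $\alpha\mid4$. Thus $\alpha=s$, with $(m,s)=(0,\pm1)$ or $(1,4)$. If $\delta_5=1$, then $s>0$. We obtain
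$$a(\mathfrak p)^2=4s,\qquad b_3-a_3=s(3s+1+2\delta_5)=:W,\qquad 8s=X=a_3+e_3+2\delta_3+2\delta_5(A+2).$$
Here $W\in\{2,4,6\}$ for $m=0$, and $W\in\{52,60\}$ for $m=1$.

There is no prime $\mathfrak q$ of norm three, by Lemma 3.4 and (3.1) applied to $\mathfrak{pq}$. If $(3)=\mathfrak{qq}'$, then $W=-\frac14|1-u_{\mathfrak q}|^2a_3\le4\cdot9^m$. This forces $m=\delta_5=0$ and $-4\le a_3<0\le e_3\le4$, so $|X|\le4$, a contradiction.

If $(3)=\mathfrak q^2$ and $u_{\mathfrak q}=-1$, then (3.1) and Lemma 2.1(d) give $|a(\mathfrak p)a(\mathfrak q)|\le2|s|$, so $t_{\mathfrak q}\le1$. For either value of $u_{\mathfrak q}$, (3.3) now gives $|W|\ge8\cdot9^m$, again a contradiction.

Hence $(3)$ is prime. The bound $|a_3|\le2\cdot9^m$ forces $\delta_5=1$, and
$$a_3+2A=8s-6.$$

Let $s=4$. Then $K=F(i)$, and a prime of $K$ above $(\sqrt5)$ has square $(2+i)$. By (3.6), $b((\sqrt5))\in\{\pm14,\pm30,\pm50\}$, and $\pm14$ occurs only if $\Phi$ is induced from $\mathbb Q(i)$. Since $b((\sqrt5))=A+8$ and $|A|\le10$, we get $A=6$, $a_3=14$ and $b_3=74$. But for this $\Phi$, (3.6) makes $b_3$ divisible by $3$, because $3$ is inert in $\mathbb Q(i)$.

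Let $s=1$, and put $F_0=\mathbb Q(\sqrt5)$. The pair $(\chi,\eta)$ equals $(-1,1)$ on $\mathfrak p$, and $(-1,-1)$ on a principal ideal with a generator of negative norm. So the narrow class group has $2$-rank at least two. By genus theory, at least three primes ramify in $F/F_0$. The prime $2$ is wildly ramified, while $\sqrt5$ and $3$ are inert. The relative discriminant therefore has norm at least $16\cdot11^2>5^4$.

It divides $(z-z')^2$ for any integer $z$ with relative conjugate $z'$. Hence $\mathcal D(2\sqrt5)$ and $\mathcal D(5)$ lie in $F_0$. They are given by
$$\sqrt5(2x-1)\in\{0,\pm1,\pm2,\pm\omega,\pm\omega^{-1}\},\qquad 5x\in\{1,2,3,4\}\cup\{(k\pm\sqrt5)/2:k=3,5,7\},$$
respectively. Let $\Omega$ be the sum of $a+e$ over the two ideals $((7\pm\sqrt5)/2)$. Since $a_2=3$, $a_4=5$ and $b((\sqrt5))=A+2$, equation (2.1) at $(2\sqrt5)$ and $(5)$ reads
$$A+8=2A+8+\Omega,\qquad4A-20=12+a_3+\Omega+4A.$$
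With $a_3=2-2A$, these give $3A=34$, contrary to $|A|\le2$. ∎

## 6. Real quadratic fields

We now have $n=2$, $\theta=\frac12$ and $0<\alpha\mid12$. Let $D$ be the discriminant of $F$. If $d=2$, then $K$ contains two imaginary quadratic fields, with coprime discriminants $D_1D_2=D$, class numbers $c_i$, and $w_i$ roots of unity. We have
$$\alpha=w_1w_2/(2c_1c_2). \tag{6.1}$$
A prime $p$ inert in $F$ splits in exactly one of these fields. Whenever $p$ splits in $\mathbb Q(\sqrt{D_i})$, we have $|D_i|\le4p^{c_i}$. This bound identifies the fields that occur below.

When $(3)=\mathfrak q^2$, write $s'=s_{\mathfrak q}=\pm3^m$. In case (R−),
$$a(\mathfrak p)^2=3s-\alpha,\qquad X=s+3s^2/\alpha,\qquad Y=2s+1-\alpha. \tag{6.2}$$

### 6.1. Discriminants 12 and 24

**Proposition 6.1.** *If $D=12$, then $\ell$ is $(4,4)$, $(2,10)$ or $(3,9)$, up to order. If $D=24$, then $\ell=(2,2)$.*

*Proof.* Both fields fall under (R−). For $D=24$ we have $\alpha=6$, and $\mathfrak q=(3+\sqrt6)$ is narrowly principal. So (3.3) gives $3^{m-1}=5-2s$. Reduction modulo $8$ forces $m=1$.

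For $D=12$ we have $\alpha=12$ and $u_{\mathfrak q}=-1$, and $s,s'$ have the same sign. Put $j=|\ell_1-\ell_2|/2$ and $R=(2+\sqrt3)^j+(2-\sqrt3)^j$. Then $a_3=3s'-12Y$ and $X=a_3+1+R$, so
$$R=s^2/4+25s-3s'-133.$$
By (3.1) and Lemma 2.1(d), $a(\mathfrak p)^2a(\mathfrak q)^2=144(R+2)$. Eliminating $R$ gives
$$(s+32)(s'-9s+45)=0.$$
If the second factor vanishes and $s<0$, then $3^{m-2}=2^m+5$. This fails for $m\le2$, and modulo $8$ for $m\ge3$. If $s>0$, then $3^{m-2}=2^m-5$, so $m=3$ or $5$. Thus $(s,R)$ is $(8,2)$, $(32,194)$ or $(-32,52)$, giving $(m,j)=(3,0)$, $(5,4)$ or $(5,3)$. ∎

From now on $D\ne12,24$, so $X=a_3+e_3$.

**Lemma 6.2.** *One of the following holds.*

(i) *The ideal $(3)$ is prime, and $|X-2|\le2\cdot3^m$.*

(ii) *$(3)=\mathfrak q^2$, $u_{\mathfrak q}=1$, $X=3-s'$ and $\alpha Y=-2s'$.*

(iii) *$(3)=\mathfrak q^2$, $u_{\mathfrak q}=-1$, $X-1+\alpha Y=3s'$ and $-1\le(X-1)/s'\le3$.*

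*Proof.* By (3.3) and (3.4), we need only show that $3$ does not split. Suppose it does, so that $3\nmid\alpha$.

If $D>81$, the squares of both primes above $3$ are indecomposable, by Lemma 2.1(e). Lemma 3.4 gives $u=-1$ and $t=4$ for both, so $X=-\alpha Y=\pm4\cdot3^m$. For $m\ge1$, Proposition 4.1 shows that $X$ is zero or prime to $3$. For $m=0$, only (R−) with $s=1$ gives $|X|=4$, and there $Y=2$.

Below $81$, the fields in which $3$ splits and all units have norm one are $D=28,76$. Both have $\alpha=4$. For $D=28$, the prime $\mathfrak p=(3+\sqrt7)$ is narrowly principal, contrary to $\alpha=-s$. For $D=76$, case (R−) holds and $\chi=-1$ above $3$. Then $X=-4Y$ becomes $s^2+12s-16=0$, which has no rational root. ∎

### 6.2. Cuspidal weights at least two

**Proposition 6.3.** *If $m\ge1$ and $D\ne12,24$, then $D=44$ and $\ell=(2,2)$.*

*Proof.* We will use one observation twice. If $D=60$ and $m=1$, then $s$ and $s'$ have the same sign, because $\mathfrak{pq}=(3+\sqrt{15})$ is principal.

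*Case (I).* The number $X=\alpha-3\cdot4^m/\alpha$ is prime to $3$, which excludes (ii). The bound $X\ge1-3^{m+1}$ excludes $\alpha=1$. For $\alpha=3$, (iii) fails modulo $3$.

Let $\alpha=2$. In (iii) we get $m\le2$, $s'<0$ and $b_2=-2$, contrary to Lemma 3.6(a). In (i) we get $m=1$, $a_3=-6$ and $b_3=2b_2-6$. Here $c_1=c_2=1$, so $\{D_1,D_2\}=\{-7,-11\}$. Lemma 3.6(b) gives $b_2\in\{\pm1,\pm8\}$ and $b_3\in\{\pm7,\pm18\}$, which is incompatible with this relation.

Let $\alpha=6$. Then $D=21$ and (iii) holds, with $s'=(-1)^{\ell_1}3^m$. We have $a_3=5-2^{2m-1}$ and $b_2=4+(3s'-a_3)/6$. The inequality in (iii) leaves the following values, where $\varpi=(3+\sqrt{-7})/2$.

| $m$ | $1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|
| $b_2$, even weights | $5$ | $9$ | $22$ | – | – | – |
| $b_2$, odd weights | – | $0$ | $-5$ | $-16$ | $-33$ | $-20$ |
| $\operatorname{Tr}\varpi^{m+1}$ | $1$ | $-9$ | $-31$ | $-57$ | $-47$ | $87$ |

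Apply Lemma 3.6(b). If $j=\min\ell_i$, then $b_2$ is a nonzero multiple of $2^j$. This leaves only $b_2=-16$, where the lemma requires $\pm8$ or $\pm64$. If $j=0$, the only match is $\ell=(2,4)$, with $\Phi$ induced from $\mathbb Q(\sqrt{-7})$. But then the right side of (3.6) is nontrivial on the unit $\zeta_3$.

*Case (R+).* Here $\alpha=2^m\in\{2,4\}$, and $2$ splits in one imaginary quadratic subfield of $K$ and ramifies in the other. By (6.1), $D\in\{28,56,60\}$. For $D=28,56$, the prime $\mathfrak p$ has the totally positive generator $3+\sqrt7$ or $4+\sqrt{14}$, contrary to $s<0$. For $D=60$ we have $m=1$ and $s'=-3$, and (iii) holds. It gives $a_2=-7$, contrary to $|a_2|\le6$.

*Case (R−).* By (6.1), $6\mid\alpha$ would give $D=12$ or $24$. So $\alpha\le4$.

In (ii), equation (6.2) gives $6s^2+2\alpha(1-\alpha)s+\alpha(\alpha^2-\alpha-6)=0$. The solutions with $s$ even are $(\alpha,s)=(3,2)$ and $(4,2)$. The second violates $\alpha Y=-2s'$. The first gives $s'=-3$ and $\{D_1,D_2\}=\{-3,-20\}$, contrary to the opening observation.

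In (iii), the ideal $\mathfrak{pq}$ is indecomposable and $a(\mathfrak p)\ne0$. So $a(\mathfrak q)=0$, and $\alpha(2s+1-\alpha)=4s'$. This fails modulo $3$ for $\alpha=1,4$, and modulo $4$ for $\alpha=2,3$.

In (i), the Ramanujan bounds at $\mathfrak p$ and $(3)$ leave
$$\alpha=2:\quad(s,b_3)=(2,12),\ (-2,-8),\ (-4,0),$$
$$\alpha=4:\quad(s,b_3)=(2,7),\ (4,34),\ (-4,-38),\ (8,106),\ (-8,-38).$$
By (6.1), $c_1c_2\le2$, so Lemma 3.6(b) applies with $p=3$. It excludes $b_3=12$ and $b_3=0$. The value $-8$ would require $(\operatorname{Tr}\varpi)^2-18=\pm8$, which is impossible.

So $\alpha=4$ and $\{D_1,D_2\}=\{-4,-11\}$. The listed values of $b_3$ are prime to $3$, so they must equal $\pm\operatorname{Tr}\varpi^{m+1}$ with $\varpi=(5+\sqrt{-11})/2$. These traces are $7,-10,-113$ for $m=1,2,3$. Hence $m=1$. ∎

### 6.3. Cuspidal weight one

Here we compare coefficients at successive rational integers, as in the elliptic case [5, 10].

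**Proposition 6.4.** *The case $m=0$ does not occur.*

*Proof.* By Lemma 3.1(d), $\alpha=1$. We first show that $D>100$. If $d=2$, then (6.1) requires $(D_1,c_2)=(-3,6)$ or $(-4,4)$, or else $w_1=w_2=2$ and $c_1c_2=2$. None of these occurs for $D\le100$. If $d=4$, then $\chi^2$ comes from a factorization of $D$ into two positive fundamental discriminants, and is trivial on all ramified primes. For $D\le100$ the factorizations are $5\cdot8$, $5\cdot12$, $5\cdot13$ and $5\cdot17$. They all fail, since $2,13,17$ are nonresidues modulo $5$.

By Lemma 2.1(e), for $j\le10$ we have
$$b_j-a_j=\sum_{i=1}^{j-1}e_ia_{j-i}. \tag{$*_j$}$$
In case (I), $X=-2$. In case (R−), $(X,Y)=(3+s,2s)$. In case (R+), $\mathcal D(3\mathfrak p)=\{\frac13,\frac23\}$, and (2.1) at $3\mathfrak p$ gives $a(\mathfrak p)(a_2+3)=0$. Thus $a_2=1$ or $-3$ in that case.

Lemma 6.2 and the Hecke relations now leave eight cases. The values $U=b_5-a_5$ and $V=a_5+e_5$ come from $(*_5)$ and $(*_6)$.

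| | $e_2,e_4,e_8$ | $a_2,a_4,a_8$ | $b_2,b_4,b_8$ | $e_3,e_9$ | $a_3,a_9$ | $b_3,b_9$ | $U,V$ | $e_5$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $2,3,4$ | $-2,3,-4$ | $-1,-3,7$ | $1,1$ | $-3,5$ | $-3,9$ | $-2,0$ | $2$ |
| 2 | $3,5,7$ | $1,1,1$ | $2,4,8$ | $1,1$ | $-1,1$ | $3,9$ | $4,0$ | $2$ |
| 3 | $3,5,7$ | $1,1,1$ | $2,4,8$ | $2,3$ | $-2,3$ | $2,-5$ | $2,2$ | $2$ |
| 4 | $3,5,7$ | $-3,5,-7$ | $-2,-4,8$ | $2,3$ | $-2,3$ | $-2,-5$ | $-2,2$ | $0$ or $2$ |
| 5 | $1,1,1$ | $1,-1,-1$ | $2,4,8$ | $2,3$ | $2,3$ | $4,7$ | $4,2$ | $1$ or $2$ |
| 6 | $1,1,1$ | $-3,5,-7$ | $-2,4,-8$ | $2,3$ | $0,-1$ | $-2,-5$ | $0,2$ | $2$ |
| 7 | $1,1,1$ | $1,-1,-1$ | $2,4,8$ | $3,5$ | $1,1$ | $3,9$ | $4,2$ | $1$ or $2$ |
| 8 | $1,1,1$ | $-3,5,-7$ | $-2,4,-8$ | $3,5$ | $-1,1$ | $-3,9$ | $-4,4$ | $0$ or $2$ |

To obtain the last column, let $p\in\{5,7\}$. Then $e_p\in\{0,\dots,4\}$, $|a_p|\le4$, and primes of norm $p$ are indecomposable. The values $e_p=0,1,4$ therefore imply $b_p=0$, $b_p=\pm p$ and $b_p=a_p$, respectively. By (3.4), $e_5=3$ implies $(U,V)=(4,4)$ or $(-4,2)$, and $e_5=4$ implies $(U,V)=(0,4)$.

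Equations $(*_8)$ and $(*_9)$ dispose of six rows.

* In row 1, $(a_7,e_7)=(2,0)$, and $(*_{10})$ reads $0=12$.
* In row 3, $e_7=10$.
* In row 4, $a_7=2e_5-10\le-6$.
* In row 5, $e_5=4$.
* In row 6, $(a_7,e_7)=(-2,2)$, and $(*_{10})$ reads $0=-2$.
* In row 8, $(a_7,e_7)=(2e_5-8,2e_5-4)$. So $e_5=2$, and $(*_{10})$ reads $10=6$.

In row 7, $(*_8)$ and $(*_{10})$ give $(a_7,e_7)=(1,1)$ or $(0,4)$. Both contradict $(*_7)$, which says $b_7=a_7+4$.

In row 2, $(*_8)$ and $(*_9)$ give $(a_7,e_7)=(3,3)$. So $(7)=\mathfrak r^2$ with $u_{\mathfrak r}=1$ and $a(\mathfrak r)\ne0$. By (3.4) and Lemma 2.1(e), $D<196$. As $2,3,7$ ramify, $D=168$. Then $(*_{11})$ also holds, and it gives $b_{11}-a_{11}=12$. But $11$ splits into two indecomposable primes, so $|b_{11}-a_{11}|\le4$ by (3.1). ∎

## 7. The five product identities

Let $D\in\{12,24,44\}$. These fields have class number one and narrow class number two. Their fundamental units are $\rho=2+\sqrt3$, $5+2\sqrt6$, $10+3\sqrt{11}$, and $\zeta_F(-1)=\frac16,\frac12,\frac76$. Write $S_k$ for the full-level adelic cuspidal space of weight $k=(k_1,k_2)$.

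**Lemma 7.1.** *In each row of Theorem 1, $\dim S_{\ell+1}=1$, and $\dim S_\ell$ is the number in the last column.*

*Proof.* Take a maximal order in the quaternion algebra ramified exactly at the two real places. Let $\Gamma_i$ be the unit groups, modulo $\mathcal O_F^\times$, of the left orders of its right ideal classes. Let $W_k$ be the representation whose character at eigenvalue angles $(\pi r_1,\pi r_2)$ is
$$[r_1,r_2]=\prod_{j=1}^2\frac{\sin((k_j-1)\pi r_j)}{\sin\pi r_j}.$$
By the Jacquet–Langlands correspondence [4, §7], $d_k=\sum_i\dim W_k^{\Gamma_i}$ equals $\dim S_k$, except that $d_{(2,2)}=\dim S_{(2,2)}+2$.

We average characters, using Eichler's mass and optimal embedding formulas [16, Chapters 26 and 30]. The identity has total weight $\zeta_F(-1)/2$. For an order $R$ of conductor $\mathfrak g$ in a CM extension with character $\xi$, each nontrivial element of $R^\times/\mathcal O_F^\times$ has weight
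$$\frac{\#\operatorname{Pic}R}{2[R^\times:\mathcal O_F^\times]}=\frac14L(0,\xi)\,N\mathfrak g\prod_{\mathfrak l\mid\mathfrak g}\Big(1-\frac{\xi(\mathfrak l)}{N\mathfrak l}\Big).$$
Represent such elements with norm $\nu\in\{1,\rho\}$ and trace $y$, where $y^2\ll4\nu$. Let $H(y,\nu)/4$ be the sum of the displayed weights over the divisors $\mathfrak g$ of the conductor $\mathfrak f$ of $\mathcal O_F[T]/(T^2-yT+\nu)$. Then
$$d_k=\tfrac12\zeta_F(-1)\dim W_k+\tfrac14\sum_{y,\nu}H(y,\nu)[r_1,r_2],\qquad2\cos\pi r_j=\sigma_j(y)/\sqrt{\sigma_j(\nu)}.$$

Since $y^2/\nu\in\{0,1,2,3,2\pm\sqrt3\}$, the following list is complete. Each $L(0,\xi)$ is a product of two Dirichlet $L$-values. The primes $\mathfrak p\mid2$ and $\mathfrak q\mid3$ appearing in $\mathfrak f$ are inert unless marked.

| $D$ | $(y,\nu)$ | Extension | $L(0,\xi)$ | $\mathfrak f$ | $H$ |
|---|---|---|---|---|---|
| 12 | $(0,1)$ | $F(i)$ | $1/6$ | $\mathfrak p^2$ | $5/3$ |
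| | $(\pm1,1)$ | $F(i)$ | $1/6$ | $\mathfrak q$ | $5/6$ |
| | $(\pm(1+\sqrt3),\rho)$ | $F(i)$ | $1/6$ | $\mathfrak p$ | $2/3$ |
| | $(\pm\sqrt3,1),(\pm1,\rho),(\pm\rho,\rho)$ | $F(i)$ | $1/6$ | $1$ | $1/6$ |
| | $(0,\rho)$ | $F(\sqrt{-2})$ | $2$ | $1$ | $2$ |
| 24 | $(0,1)$ | $F(i)$ | $1$ | $\mathfrak p$, ramified | $3$ |
| | $(\pm(2+\sqrt6),\rho)$ | $F(i)$ | $1$ | $1$ | $1$ |
| | $(\pm1,1)$ | $F(\sqrt{-3})$ | $1/3$ | $\mathfrak q$, split | $1$ |
| | $(\pm(3+\sqrt6),\rho)$ | $F(\sqrt{-3})$ | $1/3$ | $1$ | $1/3$ |
| | $(0,\rho)$ | $F(\sqrt{-3})$ | $1/3$ | $\mathfrak p^2$ | $10/3$ |
| 44 | $(0,1)$ | $F(i)$ | $1/2$ | $\mathfrak p^2$ | $5$ |
| | $(\pm(3+\sqrt{11}),\rho)$ | $F(i)$ | $1/2$ | $\mathfrak p$ | $2$ |
| | $(\pm1,1)$ | $F(\sqrt{-3})$ | $4/3$ | $1$ | $4/3$ |
| | $(0,\rho)$ | $F(\sqrt{-2})$ | $2$ | $1$ | $2$ |

With $w=(k_1-1)(k_2-1)$, this gives
$$12d_k=\begin{cases}w+11[\frac12,\frac12]+5[\frac13,\frac13]+4[\frac14,\frac34]+[\frac16,\frac56]+\big([\frac1{12},\frac5{12}]+[\frac5{12},\frac1{12}]\big),&D=12,\\[2pt]3w+19[\frac12,\frac12]+6[\frac13,\frac13]+6[\frac14,\frac34]+2[\frac16,\frac16],&D=24,\\[2pt]7w+21[\frac12,\frac12]+8[\frac13,\frac13]+12[\frac14,\frac34],&D=44.\end{cases}$$
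Evaluating term by term gives the stated dimensions.

| $D$ | $\ell$ | $12d_\ell$ | $12d_{\ell+1}$ |
|---|---|---|---|
| 12 | $(4,4)$ | $9+11+0+4+4-4=24$ | $16+0+5+0-3-6=12$ |
| 12 | $(2,10)$ | $9+11+0+4-2+2=24$ | $20+0-5-8+3+2=12$ |
| 12 | $(3,9)$ | $16+0+5+0+3+0=24$ | $27-11+0+4-4-4=12$ |
| 24 | $(2,2)$ | $3+19+6+6+2=36$ | $12+0+6-12+6=12$ |
| 44 | $(2,2)$ | $7+21+8+12=48$ | $28+0+8-24=12$ |

∎

*Proof of Theorem 1.* Propositions 4.1, 5.1, 5.3 and 5.4 show that $n=2$. Propositions 6.1, 6.3 and 6.4 leave only the listed fields and weights.

Conversely, each of the three fields has a single nontrivial narrow class character $\chi$, so $E_1=E_1(1,\chi)$. By (6.1), its reciprocal constant term on the principal component is $\alpha=12$, $6$ or $4$. For any normalized $h_\ell$ of a listed weight, $\alpha E_1h_\ell$ has unit-ideal coefficient one and lies in the one-dimensional space $S_{\ell+1}$. It is therefore the normalized eigenform of that space. ∎

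**Remark 7.2.** Partial weight one and weights of mixed parity are not covered. The proof uses the Ramanujan bound of [1], whose hypotheses exclude them.

## References

1. D. Blasius, *Hilbert modular forms and the Ramanujan conjecture*, in Noncommutative Geometry and Number Theory, Vieweg, 2006; arXiv:math/0511007.
2. D. Chen, B. Gan, C. Qin and Y. Zhou, *Hecke eigenform product identities for full-level Hilbert modular forms*, arXiv:2610.12979.
3. S. Dasgupta, H. Darmon and R. Pollack, *Hilbert modular forms and the Gross–Stark conjecture*, Ann. of Math. 174 (2011).
4. L. Dembélé and J. Voight, *Explicit methods for Hilbert modular forms*, in Elliptic Curves, Hilbert Modular Forms and Galois Deformations, Birkhäuser, 2013.
5. W. Duke, *When is the product of two Hecke eigenforms an eigenform?*, in Number Theory in Progress, de Gruyter, 1999.
6. A. Fröhlich and J. Queyrut, *On the functional equation of the Artin L-function for characters of real representations*, Invent. Math. 20 (1973).
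7. E. Ghate, *On monomial relations between Eisenstein series*, J. Ramanujan Math. Soc. 15 (2000).
8. Z. Hao, C. Qin and Y. Zhou, *Explicit Hecke eigenform product identities for Hilbert modular forms*, arXiv:2508.03071.
9. H. Hida, *On p-adic Hecke algebras for GL₂ over totally real fields*, Ann. of Math. 128 (1988).
10. M. L. Johnson, *Hecke eigenforms as products of eigenforms*, J. Number Theory 133 (2013).
11. K. Joshi and Y. Zhang, *Eigenform product identities for Hilbert modular forms*, Math. Z. (2019); arXiv:1505.01538.
12. J.-P. Labesse and R. P. Langlands, *L-indistinguishability for SL(2)*, Canad. J. Math. 31 (1979).
13. J. Li, *Rankin–Cohen pairings and Hilbert Hecke eigenform product identities*, arXiv:2609.28315.
14. A. Schinzel, *On the product of the conjugates outside the unit circle of an algebraic number*, Acta Arith. 24 (1973).
15. G. Shimura, *The special values of the zeta functions associated with Hilbert modular forms*, Duke Math. J. 45 (1978).
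16. J. Voight, *Quaternion Algebras*, Graduate Texts in Mathematics 288, Springer, 2021.
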